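\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Critical interlayer coupling of a bi-layer frustrated antiferromagnet
at vanishing bare stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigorous bounds are derived for the ground state of the spin-$S$ bi-layer
$J_1$-$J_2$ antiferromagnet. Let $\rho=1-2J_2/J_1$ and
$g=(1+J_\perp/J_1)^{1/2}/S$. For small $g$ and all $0\le\rho\le1$ the system
is N\'eel ordered, and the relative reduction of the squared staggered moment
lies between two constant multiples of $g\ln^2[4/(\rho+g)]$. It follows that
at large $S$ the critical interlayer coupling is of order $J_1S^2$ on the
whole closed interval $0\le J_2\le J_1/2$. Contrary to the sigma model
critical line, it does not go to zero together with the bare spin stiffness.
\end{abstract}
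\maketitle

N\'eel order in a two-dimensional antiferromagnet can be destroyed by
frustration, which makes the order soft, or by a strong coupling between two
layers, which binds the spins into singlets. One might expect that an ever
weaker interlayer coupling is enough when frustration brings the classical
N\'eel state close to its limit of stability. Here I prove that for large spin
this is not so.

The model has spins $S$ on two square lattices $l=1,2$,
\begin{equation}\label{H}
H=\sum_{l}\Bigl[J_1\sum_{\rm NN}{\bf S}_{l{\bf r}}\cdot{\bf S}_{l{\bf r}'}
+J_2\sum_{\rm 2N}{\bf S}_{l{\bf r}}\cdot{\bf S}_{l{\bf r}'}\Bigr]
+J_\perp\sum_{\bf r}{\bf S}_{1{\bf r}}\cdot{\bf S}_{2{\bf r}},
\end{equation}
with sums over nearest (NN) and second (2N) neighbours. I set $J_1=1$ and take
$J_\perp\ge0$ and $0\le J_2\le1/2$. The natural parameters are
\begin{equation}
\rho=1-2J_2,\qquad g=\sqrt{1+J_\perp}\,/S,\qquad \eta=J_\perp/S^2 .
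\end{equation}
The bare spin stiffness is proportional to $\rho$.

Dotsenko~\cite{dots} mapped this model, with a third neighbour coupling $J_3$
added, onto the non-linear sigma model. At $J_3=0$ his coupling constant is
$S^{-1}[2(1+J_\perp/4)/\rho]^{1/2}$, and order is lost when it exceeds a
value fixed by the cut off. The critical line is therefore
\begin{equation}\label{old}
1+J_{\perp c}/4\propto S^2\rho .
\end{equation}
Calibrated at $S=1/2$, it gave $J_{2c}=0.19$ for a single layer.

The $S=1/2$ phase diagram has since been computed by modified spin wave theory
and dimer series~\cite{hida} and by the coupled cluster method~\cite{ccm}.
Most modern single-layer estimates are $J_{2c}\approx0.43$ (see
Ref.~\cite{ccm}). Without frustration, series expansions indicate
$J_{\perp c}\propto S(S+1)$~\cite{gelfand}, and Monte Carlo values exist for
$S\le3/2$~\cite{ganesh}. Near $\rho=0$, linear spin wave theory for one layer
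predicts loss of order at every $S$~\cite{cd}, whereas interacting spin wave
theories find that fluctuations stabilise it~\cite{obd}.

Proofs of N\'eel order rest on reflection positivity and infrared
bounds~\cite{dls,fils,kls}. Kishi and Kubo~\cite{kk} applied them to a
frustrated layer. With computer assistance they now cover the unfrustrated
$S=1/2$ layer~\cite{boot}. Zhang and Paul~\cite{zp} have used reflection
positivity to exclude all magnetic orders other than N\'eel order in the
$S=1/2$ layer for $J_2\le1/2$, without deciding whether N\'eel order is
present. The usual infrared bound gives nothing at $\rho=0$, because it
diverges along two lines in momentum space.

In this work, I first recall that bound. I then derive a bound for
time-ordered polynomials in the operators which couple adjacent columns of the
lattice, and show that a single spin is well approximated by such a
polynomial. The approximation uses repeated commutators, an idea familiar from
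control theory. A quadratic polynomial is not sufficient when
$J_\perp\sim S^2$, since the rung N\'eel vectors then almost commute, and a
cubic one is constructed for this regime. Summation over length scales gives
an upper bound on the fluctuations, and an uncertainty relation gives a
matching lower bound. The results are Eqs.~(\ref{main}) and (\ref{line}).

The lattice is an $N\times N$ torus of sites ${\bf r}=(x,y)$, with $N$ even.
Brackets denote the zero temperature limit of the thermal average, and $\psi$
is any normalised ground state. The letter $C$ stands for positive numerical
constants, which may change from line to line but never depend on $S$, $J_2$,
$J_\perp$ or $N$. I assume $g\le1/2$, so that $S\ge2$ and $\eta\le1/4$. Put
${\bf s}={\bf S}/S$, $h=H/S^2$ and $h'=h-E_0\ge0$, where $E_0$ is the lowest
eigenvalue of $h$. Each component $s^a$, $a=1,2,3$, has norm one. Define
\begin{equation}
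{\bf u}_{\bf k}=N^{-2}\sum_{\bf r}e^{-i{\bf k}\cdot{\bf r}}(-1)^{x+y}
{\bf s}_{1{\bf r}},\qquad
P({\bf k})=\av{{\bf u}_{\bf k}^\dagger\cdot{\bf u}_{\bf k}},
\end{equation}
with $k_x,k_y\in(-\pi,\pi]$. The squared staggered moment is
$m_N^2=S^2P(0)$. Since $\sum_{\bf k}P({\bf k})=1+1/S$, the quantity to be
estimated is
\begin{equation}
\Delta=\frac{S(S+1)-m_N^2}{S^2}=\sum_{{\bf k}\ne0}P({\bf k}).
\end{equation}
Every commutator with a component of ${\bf s}$ brings a factor $1/S$. Thus for
$X=\sum_{\bf r}v_{\bf r}s^3_{1{\bf r}}$,
\begin{equation}\label{dc}
\av{X^\dagger h'X}\le\av{[X^\dagger,[h,X]]}\le Cg^2\sum_{\bf r}|v_{\bf r}|^2 .
\end{equation}

To obtain the usual infrared bound, introduce
${\bf A}_{lxy}={\bf s}_{lxy}+{\bf s}_{l,x,y+1}$ and
${\bf B}_{lxy}={\bf s}_{lxy}-{\bf s}_{l,x,y+1}$. The part of $h$ which
couples columns $x$ and $x+1$ is
\begin{equation}\label{cross}
\sum_{l,y}\bigl[\lambda_A{\bf A}_{lxy}\cdot{\bf A}_{l,x+1,y}
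+\lambda_B{\bf B}_{lxy}\cdot{\bf B}_{l,x+1,y}\bigr],\qquad
\lambda_A=\frac{2-\rho}{4},\quad\lambda_B=\frac{\rho}{4}.
\end{equation}
Both coefficients are non-negative, and $\lambda_A\ge1/4$.

I use Gaussian domination~\cite{dls,kls} in the following form. Consider a
pair, or an even ring, of identical time reversal invariant blocks. Let
neighbouring blocks be coupled by terms $\lambda\,{\bf X}\cdot{\bf X}'$, where
$\lambda\ge0$ and ${\bf X}$, ${\bf X}'$ are the same real linear combination
of spins in the two blocks. Adding $\lambda[v(X^3+X'^3)+v^2/2]$ to each such
term, with arbitrary real numbers $v$, cannot lower the ground state energy.
For a family of terms with a common $\lambda>0$, perturbation theory then
shows that $Y\psi$ is orthogonal to all ground states, where
$Y=\sum v(X^3+X'^3)$, and that
\begin{equation}\label{gd}
\av{Yh'^{-1}Y}\le\sum v^2/2\lambda .
\end{equation}

Write $\chi[{\bf O}]=N^2\sum_a\av{O^{a\dagger}h'^{-1}O^a}$. Take the columns
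as blocks and plane waves for $v$. The ${\bf A}$ and ${\bf B}$ terms give
$\sin^2(k_x/2)\sin^2(k_y/2)\chi[{\bf u}_{\bf k}]\le C$ and
$\rho\sin^2(k_x/2)\cos^2(k_y/2)\chi[{\bf u}_{\bf k}]\le C$. The rows give the
same with $x\leftrightarrow y$. Hence $\chi[{\bf u}_{\bf k}]\le C/w^2$, where
$w^2=k_x^2k_y^2+\rho k^2$. The Schwarz inequality
$\av{O^\dagger O}^2\le\av{O^\dagger h'^{-1}O}\av{O^\dagger h'O}$ and
Eq.~(\ref{dc}) yield
\begin{equation}\label{ir}
N^2P({\bf k})\le Cg/w({\bf k}).
\end{equation}
For $\rho>0$ and large $N$, integration over $|k_y|\le|k_x|$ gives
\begin{equation}\label{easy}
\Delta\le Cg\int_0^\pi\frac{dk_x}{k_x}\,
{\rm arcsinh}\frac{k_x}{\sqrt\rho}\le Cg\ln^2\frac4\rho .
\end{equation}
This diverges as $\rho\to0$, and a different estimate is needed near the axes.

I now derive the bound for polynomials. Let $X(\tau)=e^{\tau h}Xe^{-\tau h}$.
Products of such operators are always time ordered, with later times on the
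left. A \emph{smeared} $A$ is $A(f)=\int f(\tau)A^a_{lxy}(\tau)\,d\tau$, with
$f$ real, bounded and compactly supported in $\tau\ge0$. Let $F$ be a
homogeneous polynomial in the smeared $A$'s of one column, or an integral of
such polynomials. Its coefficients are taken real if the degree is odd and
imaginary if it is even. Let $F_x$ be $(-1)^x$ times its copy in column $x$,
and let $\Gamma(j)=\av{F_0F_j}$. The claim is that
\begin{equation}\label{key}
\Gamma(0)-\Gamma(j)\le j\kappa/2\qquad(j\ \text{odd},\ 0<j<N),
\end{equation}
where $\kappa$, defined in Eq.~(\ref{kappa}), contains only local terms.

Let $\theta$ be the antilinear, multiplicative symmetry
${\bf s}_{lxy}\to-{\bf s}_{l,1-x,y}$, with the times $\tau$ unchanged. Then
$\theta F_x=F_{1-x}$, and $\Gamma(j)$ is real. By Eq.~(\ref{cross}),
$h=h_L+\theta h_L-\sum_\sigma\gamma_\sigma\,\theta\gamma_\sigma$. Here $h_L$
acts on the left half, $-N/2<x\le0$, and $\gamma_\sigma$ runs over the
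operators $\sqrt{\lambda_A}A^a$ and $\sqrt{\lambda_B}B^a$ in its two boundary
columns. Work first at a large finite inverse temperature $\beta$, with
partition function $Z$. For a time-dependent product $G$ of operators in the
left half, define
\begin{equation}
W_G(\sigma_1\tau_1,\dots,\sigma_d\tau_d)={\rm Tr}_L\,{\cal T}
\Bigl[e^{-\int_0^\beta h_Ld\tau}\,G\,
\gamma_{\sigma_1}(\tau_1)\cdots\gamma_{\sigma_d}(\tau_d)\Bigr],
\end{equation}
where the time arguments only specify the ordering ${\cal T}$. The Dyson
expansion in the terms $\gamma_\sigma\theta\gamma_\sigma$ factorises between
the two halves, as in Ref.~\cite{fils}:
\begin{equation}
Z\av{(\theta G')\,G}=\sum_{d\ge0}\frac1{d!}\sum_{\sigma_1\dots\sigma_d}
\int d^d\tau\,\overline{W_{G'}}\,W_G\equiv(W_{G'},W_G).
\end{equation}
This is the scalar product of a bosonic Fock space. At fixed $N$ and $\beta$
the components of $W_G$ grow at most exponentially with $d$, so any polynomial
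in creation and annihilation operators may be applied to it.

Multiplying $G$ by a smeared $A$ of column $0$ inserts one more
$\gamma_\sigma$. It therefore acts on $W_G$ as an annihilation operator
$\hat A(f)$. The commutator $[\hat A(f),\hat A(f')^\dagger]$ equals
$\lambda_A^{-1}\int ff'd\tau$ if the labels $(a,l,y)$ agree, and zero
otherwise. Let $\hat F$ be $F_0$ with each $A(f)$ replaced by $\hat A(f)$, so
that $\hat FW_G=W_{F_0G}$. Put
\[
V_x=Z^{-1/2}W_{F_{-x}}\quad(0\le x<N/2),\qquad
V_{-1}=Z^{-1/2}\hat F^\dagger W_1 .
\]
Translation invariance gives $(V_x,V_{x'})=\Gamma(x+x'+1)$ for $x\ge-1$ and
$x'\ge0$. Also $\|V_{-1}\|^2=\Gamma(1)+\kappa$, where
\begin{equation}\label{kappa}
\kappa=Z^{-1}(W_1,[\hat F,\hat F^\dagger]W_1).
\end{equation}
The inequalities $\|V_{-1}-V_0\|^2\ge0$ and $\|V_{-1}-V_1\|^2\ge0$ read
$\Gamma(0)-\Gamma(1)\le\kappa/2$ and $\Gamma(1)-\Gamma(3)\le\kappa$. For
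$1\le x\le N/2-2$, the inequality $\|V_{x-1}-V_{x+1}\|^2\ge0$ reads
\[
\Gamma(2x+1)-\Gamma(2x+3)\le\Gamma(2x-1)-\Gamma(2x+1).
\]
Summation proves Eq.~(\ref{key}). By Wick's theorem, every term of $\kappa$
has at least one contraction $\lambda_A^{-1}\int ff'd\tau$, multiplied by an
average $\av{(\theta G')G}$ of the uncontracted $A$'s. The limit
$\beta\to\infty$ can now be taken at fixed $N$.

Next, a single spin has to be expressed through the $A$'s of its column.
Since ${\bf A}_{1xy}$ and ${\bf A}_{1,x,y-1}$ share exactly one site,
\begin{equation}\label{id1}
s^3_{1xy}=-iS\,[A^1_{1xy},A^2_{1,x,y-1}].
\end{equation}
Because of the factor $S$, this identity will control only lengths greater
than a power of $S$. Used alone, it would leave a fluctuation of order
$g\ln^2S$, which is not small when $J_\perp\sim S^2$ and $S\to\infty$.

For the second identity let $\eta>0$, and introduce the rung operators
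${\bf n}=({\bf s}_1-{\bf s}_2)/2$ and ${\bf L}={\bf S}_1+{\bf S}_2$. Up to a
constant,
\begin{equation}
h=\frac\eta2\sum_{\bf r}{\bf L}_{\bf r}^2+\sum_{\rm bonds}J_{{\bf rr}'}
\Bigl(2\,{\bf n}_{\bf r}\cdot{\bf n}_{{\bf r}'}
+\frac{{\bf L}_{\bf r}\cdot{\bf L}_{{\bf r}'}}{2S^2}\Bigr),
\end{equation}
where $J_{{\bf rr}'}$ is $1$ or $J_2$. On one rung
${\bf s}_1={\bf n}+{\bf L}/2S$, and
\begin{equation}\label{alg}
[L^a,n^b]=i\epsilon^{abc}n^c,\qquad
[n^a,n^b]=\frac{i\epsilon^{abc}L^c}{4S^2},\qquad
{\bf n}^2=1+\frac1S-\frac{{\bf L}^2}{4S^2}.
\end{equation}
By a \emph{local polynomial} I mean a polynomial in the components of
${\bf n}$ and ${\bf L}$ whose degree, coefficients and diameter of support are
bounded by numerical constants. Its commutator with $h$ is again a local
polynomial. Write $\simeq$ for equality up to $1/S$ times a local polynomial.
Thus the $n^a$ commute and ${\bf n}^2=1$ in the sense of $\simeq$.

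Define $D^a=\frac12[{\bf L}^2,n^a]=\frac i2\epsilon^{cad}(L^cn^d+n^dL^c)$.
Equation~(\ref{alg}) gives
\[
[D^a,n^b]\simeq-\epsilon^{cad}\epsilon^{cbe}n^dn^e\simeq n^an^b-\delta^{ab},
\]
and therefore
\[
\sum_a[D^a,[D^a,n^b]]\simeq
\sum_a\bigl\{(n^an^a-1)n^b+n^a(n^an^b-\delta^{ab})\bigr\}\simeq-2n^b .
\]
In column $x$ let
${\bf K}_y=({\bf A}_{1xy}-{\bf A}_{2xy})/2={\bf n}_y+{\bf n}_{y+1}$, and let a
dot denote the commutator $[h,\,\cdot\,]$. Then $\dot{\bf K}_y$ equals
$\eta({\bf D}_y+{\bf D}_{y+1})$ plus $S^{-2}$ times a local polynomial. Since
${\bf K}_y$ and ${\bf K}_{y-1}$ share only the rung $y$,
\begin{equation}\label{id2}
s^3_{1xy}=-\frac1{2\eta^2}\sum_a[\dot K^a_y,[\dot K^a_y,K^3_{y-1}]]
+\frac{Q}{\eta^2S},
\end{equation}
where $Q$ is a local polynomial. The coefficient of the main term no longer
grows with $S$ at fixed $\eta$.

The norm of ${\bf L}$ does grow with $S$, so a bound in the ground state is
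required. Let $\Pi$ be a product of a bounded number of factors. Each factor
is either a local polynomial supported in a fixed set $\Omega$ of boundedly
many rungs, or $e^{-th'}$ with $0\le t\le1$. I show that
\begin{equation}\label{mom}
\|\Pi\psi\|\le C\eta^{-d},
\end{equation}
where $d$ is the total degree in ${\bf L}$. The proof uses an exponential
weight of the Combes--Thomas type~\cite{ct}.

Write ${\bf L}_{\bf r}^2=\ell_{\bf r}(\ell_{\bf r}+1)$ and
$\Lambda=\exp(\eta\sum_{{\bf r}\in\Omega}\ell_{\bf r})$, and let
$0\le p\le d$. The operators ${\bf L}$ commute with $\Lambda$, and
$\|L^a_{\bf r}\Lambda^{-1}\|\le1/\eta$ for ${\bf r}\in\Omega$. The vector
operator ${\bf n}_{\bf r}$ changes $\ell_{\bf r}$ by at most one, so
$\|\Lambda^pn^a_{\bf r}\Lambda^{-p}\|\le C$. Conjugation by $\Lambda^p$
affects only the terms ${\bf n}\cdot{\bf n}'$ of $h$ which touch $\Omega$.
Hence $\|\Lambda^ph'\Lambda^{-p}-h'\|\le C$, and by the Dyson series
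$\|\Lambda^pe^{-th'}\Lambda^{-p}\|\le C$. Assigning one power of $\Lambda$ to
each factor $L^a$ gives $\|\Pi\psi\|\le C\eta^{-d}\|\Lambda^d\psi\|$.

The vector $\phi=\Lambda^d\psi$ is annihilated by $\Lambda^dh'\Lambda^{-d}$,
so $(\phi,h'\phi)\le C\|\phi\|^2$. The in-plane bonds touching $\Omega$ have
total norm at most $C$. A trial state with singlets on $\Omega$ therefore
shows that $h'\ge\frac\eta2\sum_\Omega{\bf L}_{\bf r}^2-C$. By Markov's
inequality, at least half of $\|\phi\|^2$ comes from the subspace
$\sum_\Omega\ell_{\bf r}^2\le C/\eta$. There $\Lambda^d\le C$, so
$\|\phi\|\le C$, and Eq.~(\ref{mom}) follows.

The two identities can now be converted into polynomials of the kind allowed
in Eq.~(\ref{key}). The right side of Eq.~(\ref{id1}) and the main term of
Eq.~(\ref{id2}) are sums of ordered products $X_1X_2$ or $X_1X_2X_3$. Each
$X_i$ is an $A$ or an $\dot A$, and at most two are dotted. Fix
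$0<\delta\le1$. Let $\varphi_1,\varphi_2,\varphi_3$ be non-negative functions
of unit integral, obtained by rescaling a fixed smooth bump into the last,
middle and first thirds of $(0,\delta)$. Replace $X_i=A$ by $A(\varphi_i)$ and
$X_i=\dot A$ by $A(-\varphi_i')$. The result is a polynomial $\Phi$. It is
quadratic with imaginary coefficients in the first case and cubic with real
coefficients in the second, as required.

Let $|\Phi|$ be the sum over its monomials of the modulus of the coefficient
times $\prod_i\max(\|f_i\|_1,\|f_i\|_2)$, where $f_i$ are the smearing
functions. A factor $\varphi_i$ contributes at most $C\delta^{-1/2}$ and a
factor $\varphi_i'$ at most $C\delta^{-3/2}$.

The supports are disjoint, so the time ordering is fixed and one can integrate
by parts. A cubic monomial of $\tilde\Phi=e^{-\delta h'}\Phi$ becomes
\[
\int\prod_i\varphi_i(\tau_i)d\tau_i\;
e^{-(\delta-\tau_1)h'}X_1e^{-(\tau_1-\tau_2)h'}X_2
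e^{-(\tau_2-\tau_3)h'}X_3e^{-\tau_3h'},
\]
and a quadratic one is similar. Apply this operator, or its adjoint, to
$\psi$. Remove the exponentials from right to left by means of
$(1-e^{-th'})Y\psi=\int_0^te^{-t'h'}\dot Y\psi\,dt'$. Each error term is at
most $\delta$ times the norm of a product containing one more commutator with
$h$. For Eq.~(\ref{id1}) it is bounded using $\|A\|\le2$ and
$\|\dot A\|\le C(1+J_\perp)/S\le CS$. For Eq.~(\ref{id2}) the error terms and
$Q$ are bounded by Eq.~(\ref{mom}). Thus
\begin{equation}\label{appr}
|\Phi|\le C(M/\delta)^4,\qquad
\|(\tilde\Phi-s^3_{1xy})\psi\|\le\varepsilon,\qquad
\|(\tilde\Phi-s^3_{1xy})^\dagger\psi\|\le\varepsilon,
\end{equation}
where, with a numerical exponent $\nu\ge8$,
\begin{equation}\label{cases}
\begin{array}{lll}
M=S, & \varepsilon=CM^\nu\delta & \text{for the quadratic polynomial},\\
M=1/\eta,\quad & \varepsilon=CM^\nu(\delta+1/S)\quad &
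\text{for the cubic polynomial}.
\end{array}
\end{equation}

I apply these estimates to the staggered spin averaged over a vertical segment
of integer length $R\le N/2$,
$U_x=R^{-1}\sum_{y=1}^R(-1)^{x+y}s^3_{1xy}$. The object of interest is
\begin{equation}\label{DR}
{\cal D}_R(j)=\av{U_0^2}-\av{U_0U_j}
=\frac13\sum_{\bf k}P({\bf k})(1-\cos jk_x)
\Bigl[\frac{\sin(Rk_y/2)}{R\sin(k_y/2)}\Bigr]^2 .
\end{equation}
Let $\Phi_y(t)$ be the polynomial for the site $y$, shifted in time by $t$.
In Eq.~(\ref{key}) take
\[
F=\frac1{R^{3/2}}\sum_{y=1}^R(-1)^y\int_0^{\sqrt R}\Phi_y(t)\,dt .
\]
A contraction between $\Phi_y(t)$ and $\Phi_{y'}(t')$ vanishes unless
$|y-y'|\le1$ and $|t-t'|\le\delta$. Such pairs form a fraction at most
$6R^{-3/2}$ of all pairs. A time-ordered average of $A$'s is bounded by the
product of their norms. Hence $\kappa\le C|\Phi|^2R^{-3/2}$.

To compare $\Gamma(j)$ with $\av{U_0U_j}$, separate the pairs of times with
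$|t-t'|\le\delta$. They form a fraction at most $2R^{-1/2}$, and their
contribution to the difference is at most $C(1+|\Phi|^2)R^{-1/2}$. If
$t>t'+\delta$, then for polynomials $\Phi$, $\Phi'$ at any two sites
\[
\av{\Phi(t)\Phi'(t')}=\av{\tilde\Phi\,e^{-(t-t'-\delta)h'}\tilde\Phi'} .
\]
By Eq.~(\ref{appr}), both polynomials can be replaced by spins with an error
at most $2\varepsilon+\varepsilon^2$. After summing over $y$ and $y'$, the
remaining exponential can be dropped. Indeed, for $0\le\tau\le\sqrt R$ the
Schwarz inequality and Eq.~(\ref{dc}) give
\[
|\av{U_0(1-e^{-\tau h'})U_j}|\le\tau\av{U_0h'U_0}\le CR^{-1/2}.
\]
The case $t'>t+\delta$ is the same, and the comparison includes $j=0$.
Equation~(\ref{key}) now yields, for odd $j<2R$,
\begin{equation}\label{Dest}
{\cal D}_R(j)\le C\bigl[\varepsilon+\varepsilon^2+(1+|\Phi|^2)R^{-1/2}\bigr].
\end{equation}

Choose $\delta=R^{-1/40}$ and put $p=80\nu$. If $R\ge M^p$, both $M^\nu\delta$
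and $(M/\delta)^8R^{-1/2}$ are at most $R^{-1/80}$. For $R\ge S^p$ the
quadratic polynomial therefore gives ${\cal D}_R(j)\le CR^{-1/80}$.

Now let $R_0=\lceil g^{-6\nu p}\rceil$ and suppose that $R_0\le R<S^p$. Then
$S>g^{-6\nu}$, so that $\eta=g^2-S^{-2}\ge g^3$. The cubic polynomial is
available and has $M^p\le g^{-3p}\le R$. Its additional error obeys
$M^\nu/S\le g^{-3\nu}/S\le S^{-1/2}\le R^{-1/(2p)}$. The two ranges together
give
\begin{equation}\label{decay}
{\cal D}_R(j)\le CR^{-1/(2p)}\qquad
(R_0\le R\le N/2,\ \ j=1,3,\dots,2R-1).
\end{equation}
The essential point is that $R_0$ is a power of $1/g$, however large $S$ may
be.

Average Eq.~(\ref{DR}) over these $j$. The mean of $\cos jk_x$ is
$\sin(2Rk_x)/(2R\sin k_x)$. It does not exceed $\pi/4$ for
$1/R\le|k_x|\le\pi$. To see this, note that it is negative when
$\pi-|k_x|\le1/R$, and that otherwise $|\sin k_x|\ge2/(\pi R)$. The last
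factor in Eq.~(\ref{DR}) is at least $\sin^21$ for $|k_y|\le2/R$. Hence
\begin{equation}\label{strip}
\sum_{|k_x|\ge1/R,\ |k_y|\le2/R}P({\bf k})\le CR^{-1/(2p)},
\end{equation}
and the same holds with $x\leftrightarrow y$.

For $N\ge2R_0$, these strips with $R=R_0,2R_0,4R_0,\dots\le N/2$ cover every
${\bf k}\ne0$ within $2/R_0$ of an axis. Indeed, if $|k_y|\le|k_x|$, take the
first $R$ in the list with $|k_x|\ge1/R$. Either $R=R_0$, or
$|k_y|\le|k_x|<2/R$ and $R<N/\pi$. By Eq.~(\ref{strip}) the strips have total
weight at most $CR_0^{-1/(2p)}\le Cg$. Outside them $w\ge|k_xk_y|$ and both
components exceed $2/R_0$, so Eq.~(\ref{ir}) bounds the remaining weight by
$Cg\ln^2R_0$. Thus, uniformly in $0\le\rho\le1$,
\begin{equation}\label{upper}
\Delta\le Cg\ln^2(1/g).
\end{equation}

It remains to bound $\Delta$ from below. I use an uncertainty relation in the
manner of Pitaevskii and Stringari~\cite{ps}. Let $g$ be so small that
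Eq.~(\ref{upper}) gives $\Delta\le\sqrt g\le1/4$. Put
${\bf L}_{\bf k}=N^{-2}\sum_{\bf r}e^{-i{\bf k}\cdot{\bf r}}{\bf L}_{\bf r}$,
with ${\bf k}\ne0$ and $|k_x|,|k_y|\le1$. Equation~(\ref{gd}) gives
$\chi[{\bf L}_{\bf k}]\le CS^2$ when the blocks are the columns, and
$\chi[{\bf L}_{\bf k}]\le CS^2/J_\perp$ when they are the two layers. Hence
$\chi[{\bf L}_{\bf k}]\le C/g^2$.

The interlayer term commutes with ${\bf L}_{\bf k}$, and direct calculation
gives
\[
N^2\sum_a\av{[L_{\bf k}^{a\dagger},[h,L^a_{\bf k}]]}
=8\bigl[e_1(2-\cos k_x-\cos k_y)-(1-\rho)e_2(1-\cos k_x\cos k_y)\bigr].
\]
Here $-e_1$ and $e_2$ are the values of $\av{{\bf s}\cdot{\bf s}'}$ for
nearest and second neighbours in a layer. Both $e_1$ and $e_2$ differ from
$P(0)$ by at most $\Delta$. At $e_1=e_2=1$ the square bracket equals
$(1-\cos k_x)(1-\cos k_y)+\rho(1-\cos k_x\cos k_y)$. The right side is
therefore at most $C\tilde w^2$, where
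$\tilde w^2=k_x^2k_y^2+\tilde\rho k^2$ and $\tilde\rho=\rho+\sqrt g$. By the
Schwarz inequality,
\begin{equation}\label{SL}
N^2\av{{\bf L}_{\bf k}^\dagger\cdot{\bf L}_{\bf k}}\le C\tilde w/g .
\end{equation}

For ${\bf X}={\bf u}_0\times{\bf u}_{\bf k}$, the relation
$[L^{c\dagger}_{\bf k},u^b_{{\bf k}'}]
=iN^{-2}\epsilon^{cbd}u^d_{{\bf k}'-{\bf k}}$ gives
\begin{equation}
\sum_c\av{[L^{c\dagger}_{\bf k},X^c]}=2iN^{-2}[P({\bf k})-P(0)].
\end{equation}
The modulus of the right side is at least $N^{-2}$. Each $u^a_0$ has norm at
most one, and its commutator with $u^b_{\pm{\bf k}}$ has norm at most
$N^{-2}$. Thus $\av{{\bf X}^\dagger\cdot{\bf X}}$ and
$\av{{\bf X}\cdot{\bf X}^\dagger}$ are at most $C[P({\bf k})+N^{-4}]$. The
Schwarz inequality and Eq.~(\ref{SL}), used at $\pm{\bf k}$, then give
$N^2P({\bf k})\ge C^{-1}g/\tilde w-N^{-2}$. Summing over ${\bf k}$, for large
$N$,
\begin{equation}\label{lower}
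\Delta\ge C^{-1}g\int_0^1\!\!\int_0^1\frac{dk_x\,dk_y}{\tilde w}
\ge C^{-1}g\ln^2\frac4{\tilde\rho}.
\end{equation}
For $\tilde\rho\le1/4$ the last step follows from the region
$k_x,k_y>\tilde\rho^{1/2}$, where $\tilde w^2\le3k_x^2k_y^2$. For larger
$\tilde\rho$ the integral is bounded below by a constant.

Now use Eq.~(\ref{easy}) for $\rho\ge g$, Eq.~(\ref{upper}) for $\rho<g$, and
Eq.~(\ref{lower}) with $\tilde\rho\le2\sqrt{\rho+g}$. The result is as
follows. \emph{There are numerical constants $g_0>0$ and $C$ such that, for
$0\le J_2\le1/2$, $J_\perp\ge0$, $g\le g_0$ and all sufficiently large even
$N$,}
\begin{equation}\label{main}
C^{-1}g\ln^2\frac4{\rho+g}\;\le\;\frac{S(S+1)-m_N^2}{S^2}\;\le\;
Cg\ln^2\frac4{\rho+g}.
\end{equation}
Decreasing $g_0$ if necessary, one has $m_N^2\ge S^2/2$. The order is also
present at each distance, since
$(-1)^{x+y}\av{{\bf S}_{10}\cdot{\bf S}_{1{\bf r}}}\ge S^2(1-2\Delta)$.

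The disordered side follows from Theorem 1 of Yarotsky~\cite{yar}. In the case
needed here it concerns a sum of on-site terms, each with a non-degenerate
ground state and a gap of at least one, and a translation invariant finite
range perturbation. If the norm per site of the perturbation is below a
constant depending only on the lattice dimension and the range, the ground
state is unique, with a gap uniform in $N$ and exponentially decaying
correlations. The dimension of the on-site space is arbitrary. The operator
$H/J_\perp$ has on-site terms ${\bf L}_{\bf r}^2/2$ and a perturbation of norm
at most $CS^2/J_\perp$ per rung. The theorem therefore applies for
$J_\perp\ge CS^2$. The unique ground state is a singlet, and the gap together
with the double commutator bound gives $m_N\to0$.

Let $J_{\perp c}^-$ be the coupling up to which the system is always N\'eel
ordered, and $J_{\perp c}^+$ the coupling beyond which it never is. The
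condition $g\le g_0$ holds if $S\ge\sqrt2/g_0$ and $J_\perp\le g_0^2S^2/2$.
Hence, \emph{for all $S\ge\sqrt2/g_0$ and all $0\le J_2\le J_1/2$,}
\begin{equation}\label{line}
C^{-1}J_1S^2\le J_{\perp c}^-\le J_{\perp c}^+\le CJ_1S^2 .
\end{equation}

Table~\ref{tab} compares this with the earlier approaches. At large spin, no
choice of a fixed cut off can reconcile Eq.~(\ref{old}) with
Eq.~(\ref{line}). Keeping the lattice dispersion replaces $\rho^{-1/2}$ by a
squared logarithm, but the usual infrared bound still diverges at $\rho=0$.
Equation~(\ref{main}) shows that in the true ground state this logarithm
saturates. The saturation survives the limit $S\to\infty$ at fixed $\eta$, in
which the rung vectors commute and the model becomes a lattice of $O(3)$
rotors. In that limit it is obtained from the cubic identity (\ref{id2}),
which rests on the fixed length of ${\bf n}$.

The results have definite limits. I have not evaluated $g_0$ or $C$, and the
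proof would give a very small $g_0$. It does not reach $S=1/2$, so it supplies
no new value of $J_{2c}$ for that case. It does not show that
$J_{\perp c}^-=J_{\perp c}^+$. It also does not cover $J_2>J_1/2$ or a third
neighbour coupling, for which the reflection positivity used here fails.

In conclusion, the quantum reduction of the staggered moment in the bi-layer
frustrated antiferromagnet has been determined up to constant factors for
small $g$ and all $0\le J_2\le J_1/2$. At large spin, N\'eel order persists up
to an interlayer coupling of order $J_1S^2$, even where the bare spin
stiffness is zero.

\begin{table}[h]
\caption{The measure of quantum fluctuations and the critical interlayer
coupling for $J_\perp\gg J_1=1$, up to constant factors.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
method & fluctuations & $J_{\perp c}$ & status\\ \hline
sigma model~\cite{dots} & $g/\sqrt\rho$ & $S^2\rho$ & approximate\\
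usual infrared bound, Eq.~(\ref{easy}) & $g\ln^2(4/\rho)$ &
$S^2/\ln^4(4/\rho)$ & one-sided bound\\
Eqs.~(\ref{main}) and (\ref{line}) & $g\ln^2[4/(\rho+g)]$ & $S^2$ &
two-sided bounds\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
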